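\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Harvesting of interacting species]{Asymptotic harvesting of interacting species:\\ the bang-bang principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-run yield of $n$ species that interact in a random environment and are harvested with bounded effort. For one species, Hening, Nguyen, Ungureanu and Wong proved that the optimal effort is bang-bang, and they left the multispecies problem open.

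We prove the bang-bang principle for any number of species: a strategy that persistently uses intermediate efforts misses the maximal yield by a definite amount. This holds for every dissipative Lotka--Volterra system and a large class of analytic Kolmogorov systems, for all prices, for any set of harvested species, and for almost every level of harvesting capacity. We assume no persistence, concavity or monotonicity. Species may go extinct, and the harvested system need not approach a stationary regime.

We also prove that optimal strategies exist, in mean whenever the unharvested community persists, and almost surely whenever intraspecific competition dominates. Finally, we give a criterion under which the optimum conserves every species and is a unique bang-bang feedback, determined by a classical solution of the Hamilton--Jacobi--Bellman equation.
\end{abstract}

\maketitle
\tableofcontents

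\section{Introduction}

Harvested species eat, feed and compete with other species. Fishing one stock changes the yield of the others, and rules designed one species at a time can fail for the community \cite{May}. A theory of sustainable harvesting therefore has to account for interactions as well as for environmental fluctuations.

For a single species, noise changes the form of the answer. The deterministic maximum sustainable yield is obtained with a constant intermediate effort \cite{Cl}. Hening, Nguyen, Ungureanu and Wong \cite{HNUW} showed that in a random environment the optimal effort is \emph{bang-bang}: it is zero below a threshold and maximal above it. This has been extended to unbounded efforts \cite{AH,LLZ}, to model ambiguity \cite{CHS} and to state-dependent quotas \cite{EMS}. Uniqueness of the logistic threshold is reported in \cite{Se}. All of these results are one dimensional. The authors of \cite{HNUW} named food chains and general Kolmogorov systems as the next problem, and observed that it would require new methods.

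Much less is known for several species. For discounted yields there are verification theorems, viscosity characterizations and convergent numerical schemes \cite{LO,HTPY,HT}. For the long-run yield, Nguyen and Yin \cite{NY} solved the Hamilton--Jacobi--Bellman (HJB) equation of a predator--prey model in which only the predator is harvested. Its catchability vanishes at low density, so every feedback preserves both species. Hening \cite{H} studied proportional harvesting of two species in discrete time and found that it can be optimal to exterminate one of them. Reflecting policies for some multidimensional singular control problems are constructed in \cite{DF,CCF}, and bang-bang theorems for deterministic spatial models are proved in \cite{MNP}. We know of no theorem showing that optimal long-run harvesting of interacting stochastic populations must be bang-bang.

There are two obstacles. First, the HJB equation does not determine the effort where the marginal value of a species equals its price, so one must show that this set is negligible. Second, there may be no ergodic HJB equation that describes the optimum. The standard theory \cite{ABG} needs either stability under all controls or a penalty for leaving compact sets. A single species supplies such a penalty, since its extinction gives zero yield. A community does not. Losing a species may be profitable, and the system may move for ever between subcommunities.

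We avoid the global equation. We cut an arbitrary strategy into short blocks and improve each block while keeping its exit distribution and mean duration fixed. The long-term behavior of the ecosystem, whatever it is, is then unchanged. The improvement needs a little extra harvesting capacity, and we prove that if the strategy is not bang-bang, the gain is an arbitrarily large multiple of this extra capacity. Since the maximal yield is a monotone function of capacity, this can happen at an optimum only for a null set of capacities.

The last step is Struwe's monotonicity trick \cite{St}. The duality used within a block is that of stochastic optimal transport \cite{MT,TT}. The main new analytic ingredient is an estimate on switching sets which is uniform up to the extinction boundary and needs only a one-sided bound on some of the derivatives. Its proof uses the Noetherian property of rings of differential operators, in the way familiar from \cite{Bj}.

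Section \ref{s:model} describes the model and states the bang-bang principle, which is proved in Appendix \ref{a:main}. Section \ref{s:exist} contains the existence and uniqueness theorems, which are proved in Appendix \ref{a:exist}. Section \ref{s:LV} treats Lotka--Volterra systems, and Section \ref{s:disc} says what remains open.

\section{Optimal ergodic harvesting of $n$ species}\label{s:model}

Write $\R^n_+=[0,\infty)^n$ and $\R^n_{++}=(0,\infty)^n$. The population densities solve
\begin{equation}\label{e:sde}
dX_i(t)=X_i(t)\big(f_i(X(t))-h_i(t)\big)\,dt+X_i(t)\,d(\Gamma B)_i(t),\qquad i=1,\dots,n,
\end{equation}
from a fixed initial state in $\R^n_{++}$. Here $B$ is an $n$-dimensional Brownian motion, $\Gamma$ is an invertible matrix, and $(\sigma_{ij})=\Gamma\Gamma^\top$. The efforts $h(t)$ lie in $U_M=\prod_i[0,M_i]$, where $M\in\R^n_+$ is the \emph{capacity}. The set of harvested species is $H=\{i:M_i>0\}$. The generators are
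\[
\op_u\varphi=\sum_i x_i(f_i(x)-u_i)\varphi_{x_i}+\frac12\sum_{i,j}\sigma_{ij}x_ix_j\varphi_{x_ix_j}.
\]
We always assume the following.

\begin{asp}\label{A:1}
\begin{enumerate}[(i)]
\item The map $f$ is real analytic in a neighborhood of $\R^n_+$, and $|f(x)|\le C(1+|x|)^q$ on $\R^n_+$ for some $q\geq 1$.
\item For some $c\in\R^n_{++}$ we have $\sum_ic_ix_if_i(x)/(1+c\cdot x)\to-\infty$ as $|x|\to\infty$ in $\R^n_+$.
\item For each $i\in H$ there is an operator $\Lambda_i=\sum_{m=1}^{m_i}\alpha_{im}(x)\,\partial^m/\partial x_i^m$, with coefficients continuous on $\R^n_+$, such that $\Lambda_if_j=0$ for $j\ne i$, while $\Lambda_i(x_if_i)\ne0$ almost everywhere on each half-line in $\R^n_+$ parallel to the $x_i$ axis.
\end{enumerate}
\end{asp}

\begin{rmk}
Condition (iii) says that the self-limitation of a species can be told apart from its effects on the others. For Lotka--Volterra systems it follows from (ii); see Section \ref{s:LV}.

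More generally, suppose that $f_i\to-\infty$ as $x_i\to\infty$ with the other densities fixed. Let $g$ be a polynomial, monic of degree $d$ in $x_i$, such that $gf_j$ is a polynomial in $x_i$ of degree at most $d+1$ for each $j\ne i$. Then $\Lambda_i\varphi=\partial^{d+2}(g\varphi)/\partial x_i^{d+2}$ satisfies (iii), because $gx_if_i$ is analytic and grows faster than $x_i^{d+1}$. This covers the usual Holling and Beddington--DeAngelis responses with logistic self-limitation.
\end{rmk}

A \emph{strategy} is a $U_M$-valued process that is progressively measurable for a filtration in which $B$ is a Brownian motion. The set of strategies is $\UU(M)$. A \emph{feedback} is a strategy $h(t)=v(X(t))$ with $v$ Borel. Given prices $p\in\R^n_{++}$, define
\[
R(t)=\int_0^t\sum_ip_iX_ih_i\,ds,\qquad D(t)=\int_0^t\sum_iX_i\min(h_i,M_i-h_i)\,ds .
\]
Thus $R$ is the cumulative yield, and $D$ measures the departure from a bang-bang strategy. The weight $X_i$ discounts effort spent on a species that is essentially absent. The maximal asymptotic yields, pathwise and in mean, are
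\[
\rho^*(M)=\sup_{h\in\UU(M)}\operatorname{ess\,sup}\ \liminf_{t\to\infty}\frac{R(t)}t,\qquad
\bar\rho(M)=\sup_{h\in\UU(M)}\liminf_{t\to\infty}\frac{\E R(t)}t .
\]
Both are finite. A strategy is \emph{optimal} if $\liminf R(t)/t=\rho^*(M)$ almost surely, which is the criterion of \cite{HNUW}. It is \emph{optimal in mean} if it attains $\bar\rho(M)$.

We call $M$ \emph{regular} if
\begin{equation}\label{e:regular}
\liminf_{\delta\downarrow0}\frac{\rho((1+\delta)M)-\rho(M)}{\delta}<\infty\qquad\text{for }\rho=\rho^*\text{ and for }\rho=\bar\rho .
\end{equation}
Here is our main result.

\begin{thm}[Bang-bang principle]\label{t:main}
For every $M^0\in\R^n_+$, the capacity $sM^0$ is regular for almost every $s>0$. If $M$ is regular, then for every $\eta>0$ there is $\eps>0$ such that every $h\in\UU(M)$ satisfies
\begin{align*}
\liminf_{t\to\infty}\frac{R(t)}t\ge\rho^*(M)-\eps\ &\Longrightarrow\ \liminf_{t\to\infty}\frac{D(t)}t\le\eta\qquad\text{almost surely},\\
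\liminf_{t\to\infty}\frac{\E R(t)}t\ge\bar\rho(M)-\eps\ &\Longrightarrow\ \liminf_{t\to\infty}\frac{\E D(t)}t\le\eta .
\end{align*}
In particular, every optimal strategy has $\liminf D(t)/t=0$ almost surely, and every strategy that is optimal in mean has $\liminf \E D(t)/t=0$.
\end{thm}

It is a consequence of the following comparison, which holds for every capacity.

\begin{thm}\label{t:improve}
Fix $M\in\R^n_+$ and $\eta,K>0$. There is $\delta_0>0$ with the following property. For every $\delta\in[0,\delta_0]$ and $h\in\UU(M)$ there are a strategy $h'\in\UU((1+\delta)M)$, with yield $R'$, and a coupling of the two systems such that almost surely
\begin{equation}\label{e:improve}
R'(t)\ge R(t)+K\delta\,\big(D(t)-\eta t\big)-o(t),\qquad t\to\infty .
\end{equation}
The same species go extinct in the two systems, and $h'$ is adapted to the filtration of its own driving Brownian motion.
\end{thm}

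\begin{rmk}\label{r:variants}
The case $\delta=0$ shows that $\rho^*$ and $\bar\rho$ do not change if, as in \cite{HNUW}, strategies must be adapted to $B$.

The proof of Theorem \ref{t:main} gives two variants, again for almost every $s$. First, one may prescribe a set of protected species and optimize only over strategies under which none of them goes extinct. Second, define $\rho^+$ like $\rho^*$, with $\limsup$ in place of $\liminf$. Then $D(t)/t\to0$ almost surely on the event that $R(t)/t\to\rho^+(M)$.
\end{rmk}

\section{Existence of optimal strategies and coexistence}\label{s:exist}

The results of this section hold for every capacity. The first needs only the analogue of the survival condition in \cite{HNUW}.

\begin{thm}\label{t:mean}
Suppose that the unharvested system has an invariant probability measure on $\R^n_{++}$. Then $\bar\rho(M)$ does not depend on the initial state, and some strategy is optimal in mean.
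\end{thm}

The second needs no persistence. We say that \emph{intraspecific competition dominates} if there are $w\in\R^n_{++}$ and $\gamma>0$ with
\begin{equation}\label{e:dom}
w_j\frac{\partial f_j}{\partial x_j}+\sum_{i\ne j}w_i\Big|\frac{\partial f_i}{\partial x_j}\Big|\le-\gamma\quad\text{on }\R^n_+,\qquad j=1,\dots,n .
\end{equation}

\begin{thm}\label{t:dom}
If \eqref{e:dom} holds, then every $M$ is regular, $\rho^*(M)$ does not depend on the initial state, and an optimal strategy exists.
\end{thm}

The third describes optima that conserve the whole community. Let $\GG$ be the set of \emph{stationary regimes}. These are the probability measures $\mu$ on $\R^n_+\times U_M$ with $\int\op_u\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty(\R^n)$. The yield of $\mu$ and its invasion rates are
\[
\mathcal Y(\mu)=\int\sum_ip_ix_iu_i\,d\mu,\qquad \lambda_i(\mu)=\int\Big(f_i(x)-\frac{\sigma_{ii}}2-u_i\Big)d\mu .
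\]
Let $\GG^\circ$ and $\GG^\partial$ consist of the regimes whose $x$-marginal is carried by $\R^n_{++}$ and by $\partial\R^n_+$ respectively. With $\sup\emptyset=-\infty$, put
\[
\rho^\circ=\sup_{\mu\in\GG^\circ}\mathcal Y(\mu),\qquad
\rho^\partial=\sup\{\mathcal Y(\mu):\mu\in\GG^\partial,\ \lambda_i(\mu)\le0\text{ for all }i\}.
\]
Thus $\rho^\partial$ is the best yield of an incomplete community that the missing species cannot invade.

\begin{thm}\label{t:coex}
\begin{enumerate}[(a)]
\item At most one $\mu^*\in\GG^\circ$ attains $\rho^\circ$. If it exists, then the HJB equation
\begin{equation}\label{e:HJB}
\op_0V+\sum_iM_ix_i\,(p_i-V_{x_i})^+=\rho^\circ
\end{equation}
has a solution $V\in C^2(\R^n_{++})$ such that the sets $\{V_{x_i}=p_i\}$, $i\in H$, are Lebesgue null, and $\mu^*$ is the stationary regime of the feedback
\[
v_i^*(x)=\begin{cases}M_i&\text{if }V_{x_i}(x)<p_i,\\0&\text{otherwise.}\end{cases}
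\]
\item If $\rho^\circ>\rho^\partial$, then $\mu^*$ exists, $\rho^*=\bar\rho=\rho^\circ$, and $v^*$ is optimal in both senses from every initial state. Under any optimal strategy, the empirical measures of $(X,h)$ converge to $\mu^*$ almost surely. In particular $D(t)/t\to0$.
\end{enumerate}
\end{thm}

\section{The Lotka--Volterra case: $f(x)=r-Ax$}\label{s:LV}

Call the system \emph{dissipative} if, for some $c\in\R^n_{++}$, we have $\sum_ic_ix_i(Ax)_i>0$ for all nonzero $x\in\R^n_+$. Then Assumption \ref{A:1}(ii) holds and $A_{ii}>0$. Condition (iii) holds with $\Lambda_i=\partial^2/\partial x_i^2$, since $\Lambda_i(x_if_i)=-2A_{ii}$. So Theorem \ref{t:main} applies to every dissipative system. This includes all competitive systems with $A_{ii}>0$. It also includes all food chains
\begin{align*}
f_1&=r_1-a_{11}x_1-a_{12}x_2,\\
f_j&=-d_j+a_{j,j-1}x_{j-1}-a_{jj}x_j-a_{j,j+1}x_{j+1},\qquad 2\le j\le n,
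\end{align*}
with positive coefficients and $x_{n+1}=0$; choose $c$ with $c_ja_{j,j+1}=c_{j+1}a_{j+1,j}$. For two species, \eqref{e:dom} is the familiar condition $A_{11}A_{22}>|A_{12}A_{21}|$.

\begin{cor}
The conclusions of Theorem \ref{t:coex}(b) hold in each of the following cases.
\begin{enumerate}[(a)]
\item The system is dissipative, every invariant probability measure of the unharvested system on $\partial\R^n_+$ has a positive invasion rate (the persistence condition of \cite{HN}), and $M$ is small enough.
\item The system is a food chain that has an invariant probability measure on $\R^n_{++}$ when unharvested, $M_n>0$, and either $p_n$ is large enough or only the top predator is harvested.
\end{enumerate}
\end{cor}

\begin{proof}
We use Proposition \ref{p:regimes}.

(a) Suppose that $\rho^\partial>-\infty$ along a sequence of capacities tending to $0$. By the moment bounds, the corresponding boundary regimes have a limit point. It is an unharvested boundary regime with no positive invasion rate, which is excluded. So $\rho^\partial=-\infty$ for small $M$. By parts (ii) and (iii) of the proposition, $\GG^\circ$ is then nonempty.

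(b) A regime gives no mass to $\{x_{j-1}=0<x_j\}$, because $f_j<0$ there. So $x_n=0$ under every boundary regime, and $\rho^\partial\le C\sum_{j<n}p_jM_j$. Harvesting the top predator on a compact ball in $\R^n_{++}$, and nowhere else, preserves positive recurrence. Hence $\rho^\circ\ge C'p_n$, where $C'>0$ does not depend on $p$.
\end{proof}

\section{Discussion and future research}\label{s:disc}

The one-species theory of \cite{HNUW} has two conclusions: the optimal effort is bang-bang, and the population survives. For communities these separate. Survival needs a condition such as $\rho^\circ>\rho^\partial$. The bang-bang property holds whichever species survive and however weak the noise is. Some noise is essential, since the deterministic logistic model has a constant intermediate optimum for all large $M$.

\subsection{Exceptional capacities}
By Theorem \ref{t:improve}, an optimum can fail to be bang-bang only where the marginal value of capacity is infinite. Under the hypotheses of Theorem \ref{t:dom} or Theorem \ref{t:coex}(b) the bang-bang property has no exceptions. We have not proved this in general, and we know of no counterexample.

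\subsection{Existence and time averages}
We have not shown that the pathwise supremum $\rho^*$ is attained in every persistent system. For this reason Theorem \ref{t:main} is stated for nearly optimal strategies. Its conclusion concerns the lower limit of $D(t)/t$. We obtain a true limit in Remark \ref{r:variants} and Theorem \ref{t:coex}(b).

\subsection{The shape of the harvesting region}
We do not claim that $\{V_{x_i}<p_i\}$ is the region above a graph. It would be useful to know which interactions produce the threshold curves seen numerically in \cite{HT}.

\appendix

\section{Proof of the bang-bang principle}\label{a:main}

The constant $C$ may change from line to line. We write $z^-=\max(-z,0)$, $|E|$ for the Lebesgue measure of a set $E$, and $\Theta(x)=1+c\cdot x$.

\begin{prop}\label{p:mom}
For every strategy, \eqref{e:sde} has a global solution in $\R^n_{++}$. For $\kappa\ge1$ there is $C_\kappa$, independent of the strategy and the capacity, such that
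\[
\E\Theta^\kappa(X(t))\le e^{-t}\Theta^\kappa(X(0))+C_\kappa,\qquad
\limsup_{t\to\infty}\frac1t\int_0^t\Theta^\kappa(X)\,ds\le C_\kappa\quad\text{a.s.}
\]
Moreover, $\Theta(X(t))=O(t^\eps)$ almost surely for every $\eps>0$.
\end{prop}

\begin{proof}
Assumption \ref{A:1}(ii) gives
\begin{equation}\label{e:lyap}
\op_u\Theta^\kappa\le C_\kappa-\Theta^\kappa\qquad\text{for all }u\in\R^n_+ .
\end{equation}
This excludes explosion and gives the first bound. No density reaches $0$, since $f$ is locally bounded on $\R^n_+$. The martingale part of $\Theta^\kappa(X)$ has quadratic variation at most $C\int_0^t\Theta^{2\kappa}ds$. By the first bound and the martingale law of large numbers it is $o(t)$, which gives the second bound. The Burkholder--Davis--Gundy inequality bounds $\E\sup_{[k,k+1]}\Theta^\kappa(X)$ uniformly in $k$. The last claim follows from the Borel--Cantelli lemma with $\kappa>1/\eps$.
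\end{proof}

In particular, $R(t)/t$ and $D(t)/t$ are bounded in $L^2$, uniformly over $t$ and $\UU(M)$. By the Cauchy--Schwarz inequality we also have, almost surely,
\begin{equation}\label{e:slow}
R(t+o(t))=R(t)+o(t),\qquad D(t+o(t))=D(t)+o(t).
\end{equation}

We use logarithmic coordinates centered at a point $\xi\in\R^n_+$. A function of $x$ is regarded as a function of $y\in\R^n$ through
\[
x=x^\xi(y)=(\xi_1e^{y_1},\dots,\xi_ne^{y_n}).
\]
Coordinates of $\xi$ may vanish; this is what makes the estimates uniform near extinction. The symbols $\partial_j$ and $\nabla$ refer to $y$. Balls are taken in the norm $\|y\|=|\Gamma^{-1}y|$, and $O$ is the open unit ball. The operator $\Delta_\Gamma=\sum\sigma_{ij}\partial_i\partial_j$ is the Laplacian of this norm. Put
\[
b_j=f_j-\frac{\sigma_{jj}}2,\qquad L=\frac12\Delta_\Gamma+b\cdot\nabla,\qquad G=\sum_jp_jx_jf_j .
\]
We write $L^\xi$ and $G^\xi$ when the center matters. Their coefficients depend continuously on $\xi$ in $C^\infty_\loc(\R^n)$.

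\begin{proof}[Sketch of the argument]
Within a block, duality produces a solution $W$ of a local HJB equation. If extra capacity brings little gain, then $(\partial_jW)^-$ is bounded in $L^1_\loc$ for $j\in H$, and intermediate efforts on species $i$ are used mostly where $\partial_iW$ is small. Propositions \ref{p:ore}--\ref{p:switch} show that this set is small, although $W$ itself need not be bounded. Proposition \ref{p:gain} converts this into a gain in one block. The improved blocks are then joined together.
\end{proof}

The first step shows that a single derivative of a solution satisfies an elliptic equation of its own.

\begin{prop}\label{p:ore}
Fix $x^0\in\R^n_+$ and an index $j$. There are a neighborhood $\mathcal N$ of $x^0$, an integer $N$ and an operator
\[
Q=\big(\tfrac12\Delta_\Gamma\big)^N+\sum_{|\alpha|<2N}q_\alpha(x)\partial^\alpha,
\]
with $q_\alpha$ analytic on $\mathcal N$, that have the following property. If $\Omega$ is open, $x^\xi(\Omega)\subset\mathcal N$ and $L^\xi U$ is constant on $\Omega$, then $Q^\xi\partial_jU=0$ on $\Omega$.
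\end{prop}

\begin{proof}
Let $\mathcal O$ be the ring of germs of analytic functions at $x^0$. Let $\mathcal D$ be the ring of finite sums $\sum q_\alpha\partial^\alpha$ with $q_\alpha\in\mathcal O$ and the commutation rule $[\partial_l,q]=x_l\,\partial q/\partial x_l$. Substituting $x=x^\xi(y)$ turns an identity in $\mathcal D$ into an identity of differential operators, valid where $x^\xi(y)$ is close to $x^0$. Principal symbols lie in a polynomial ring over $\mathcal O$, which is Noetherian.

Put $A_0=\partial_j$ and $A_{m+1}=[L,A_m]$. Then $A_m$ has order at most $m+1$ and annihilates constants. If $LU$ is constant, then $LA_mU=A_{m+1}U$, and hence
\[
L^m\partial_jU=A_mU\qquad\text{for all }m\ge0 .
\]

Let $\mathcal J$ be the left ideal generated by all the $A_m$. Choose $P_1,\dots,P_s\in\mathcal J$ whose principal symbols generate the same ideal as the principal symbols of all elements of $\mathcal J$. By induction on the order, every element of $\mathcal J$ of order at most $d$ equals $\sum_lC_lP_l$, with each $C_l$ of order at most $d$.

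Write $P_l=\sum_mC_{lm}A_m$ and put $P_l'=\sum_mC_{lm}L^m$, so that $P_lU=P'_l\partial_jU$. Let $d_0\geq0$ bound the orders of $P_1',\dots,P_s'$, and take $N=d_0+2$. Write $A_N=\sum_lC_lP_l$ with $C_l$ of order at most $N+1$. Then
\[
Q=L^N-\sum_lC_lP'_l
\]
annihilates $\partial_jU$, and the sum has order at most $N+1+d_0=2N-1$.
\end{proof}

\begin{prop}\label{p:dich}
Let $\xi^k\to\xi$ in $\R^n_+$ and $y^0\in\R^n$. Let $O_0$ and $O_1$ be the balls about $y^0$ of radii $2a$ and $a$, where $a$ is small enough in terms of $\xi$ and $y^0$. Suppose that $L^{\xi^k}U_k$ is constant on $O_0$ and that $\phi_k=\partial_jU_k$ satisfies $\sup_k\int_{O_0}\phi_k^-<\infty$. Then, along a subsequence, one of the following holds:
\begin{enumerate}[(I)]
\item $\phi_k$ is bounded in $C^\infty_\loc(O_1)$;
\item $\phi_k\to+\infty$ locally uniformly on an open subset of $O_1$ of full measure.
\end{enumerate}
\end{prop}

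\begin{proof}
Apply Proposition \ref{p:ore} at $x^\xi(y^0)$. For small $a$ and large $k$ we get $Q_k\phi_k=0$ on $O_0$, where $Q_k=Q^{\xi^k}$.

Let $\omega=a^2-\|y-y^0\|^2$, and let $\chi=e^{-1/\omega}$ on $O_1$, extended by zero. Each derivative of $\chi$ produces at most a factor $\omega^{-2}$. The formal adjoints therefore satisfy, uniformly in $k$,
\[
Q_k^*\chi=\chi\,\Big[\big(2\|y-y^0\|^2\big)^N\omega^{-4N}+\mathrm{O}(\omega^{-4N+1})\Big]\qquad\text{on }O_1 .
\]
So there is a smaller concentric ball $O_2$ such that $Q_k^*\chi\ge\chi$ on $O_1\setminus O_2$. Since $\int\phi_kQ_k^*\chi=0$ and $Q_k^*\chi$ is uniformly bounded,
\[
\int_{O_1\setminus O_2}\phi_k^+\chi\le C\int_{O_1}\phi_k^-+C\int_{O_2}|\phi_k|\le C\ell_k,\qquad \ell_k:=1+\int_{O_2}|\phi_k| .
\]
Thus $\phi_k/\ell_k$ is bounded in $L^1_\loc(O_1)$. By interior estimates for elliptic equations it is bounded in $C^\infty_\loc(O_1)$.

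If $\ell_k$ has a bounded subsequence, we obtain (I). Otherwise a subsequence of $\phi_k/\ell_k$ converges locally uniformly to some $\phi\ge0$ with $\int_{O_2}\phi=1$ and $Q^\xi\phi=0$. Solutions of elliptic equations with analytic coefficients are analytic \cite{Ho}, so $\{\phi=0\}$ is null. This gives (II).
\end{proof}

We can now estimate the switching sets.

\begin{prop}\label{p:switch}
Let $\xi^k\to\xi$ in $\R^n_+$, $\delta_k\in[0,1]$ and $\gamma_k\in\R$. Let $W_k$ belong to $W^{2,r}_\loc(O)$ for all $r<\infty$ and solve
\begin{equation}\label{e:local}
L^{\xi^k}W_k+N_k+G^{\xi^k}=\gamma_k,\qquad N_k:=(1+\delta_k)\sum_{j\in H}M_j(\partial_jW_k)^- .
\end{equation}
Suppose that $N_k$ is bounded in $L^1_\loc(O)$. If $i\in H$, $\xi_i>0$ and $0\le\eps_k\to0$, then
\[
\big|\{y\in O:|\partial_iW_k(y)|\le\eps_k\}\big|\to0 .
\]
\end{prop}

\begin{proof}
It is enough to prove the claim on a small ball $O_1$ about an arbitrary point of $O$, and we may pass to subsequences. Take $O_1\subset O_0\Subset O$ as in Proposition \ref{p:dich}. We omit the superscript $\xi^k$.

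\emph{Step 1: splitting.} On $O_0$ write $W_k=U_k+Z_k$, where
\[
LZ_k=-N_k-G\ \text{ in }O_0,\qquad Z_k=0\ \text{ on }\partial O_0 .
\]
Then $LU_k=\gamma_k$. The gradient of the Green function of a ball is bounded by $C|y-y'|^{1-n}$. Hence $\|\nabla Z_k\|_{L^r}\le C_r\|\Delta_\Gamma Z_k\|_{L^1}$ for $1\le r<n/(n-1)$, and for $r=1$ the constant is at most $Ca$. For small $a$ the drift term can be absorbed, so $Z_k$ is bounded in $W^{1,r}(O_0)$ for some $r>1$.

It follows that $(\partial_jU_k)^-$ is bounded in $L^1(O_0)$ for $j\in H$. Along a subsequence, each $j\in H$ is of type (I) or (II) in Proposition \ref{p:dich}. Let $\Omega$ be the intersection of $O_1$ with the open sets given by (II). It has full measure in $O_1$.

\emph{Step 2: regularity.} On compact subsets of $\Omega$ the functions $\partial_jU_k$, $j\in H$, are bounded below. There we have $|\Delta_\Gamma Z_k|\le C(1+|\nabla Z_k|)$. Interior $L^r$ estimates \cite[Theorem 9.11]{GT} and Sobolev embedding, applied finitely many times, bound $Z_k$ in $W^{2,r}_\loc(\Omega)$ for each $r<\infty$.

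If $j$ is of type (II), then $\partial_jW_k\to+\infty$ locally uniformly in $\Omega$, and its term in $N_k$ eventually vanishes on each compact set. If $j$ is of type (I), then $\partial_jW_k$ is bounded in $W^{1,r}_\loc(\Omega)$. So $N_k$ is bounded in $W^{1,r}_\loc(\Omega)$, and $Z_k$ is bounded in $W^{3,r}_\loc(\Omega)$.

If $i$ is of type (II), the claim follows. Otherwise $\psi_k=\partial_iW_k$ converges along a subsequence to some $\psi$, weakly in $W^{2,r}_\loc(\Omega)$ and strongly in $C^1_\loc(\Omega)$. It remains to show that $E=\{y\in\Omega:\psi=0\}$ is null.

\emph{Step 3: repeated differentiation.} For $m\ge1$ put
\[
S_{m,k}=\partial_i^mb\cdot\nabla W_k+\partial_i^mG .
\]
We have $\partial_i(\partial_jW_k)^-=-\mathbf 1_{\{\partial_jW_k<0\}}\partial_j\psi_k$. Differentiating \eqref{e:local} and the definition of $S_{m,k}$ therefore gives
\begin{equation}\label{e:S}
|L\psi_k+S_{1,k}|\le C|\nabla\psi_k|,\qquad \partial_iS_{m,k}=S_{m+1,k}+\partial_i^mb\cdot\nabla\psi_k .
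\end{equation}
The operator $\tilde\Lambda=x_i^{m_i}\Lambda_i$ has the form $\sum_{m=1}^{m_i}\beta_m(x)\partial_i^m$ with continuous $\beta_m$. By Assumption \ref{A:1}(iii),
\begin{equation}\label{e:S2}
\sum_m\beta_mS_{m,k}=(\tilde\Lambda f_i)\,\psi_k+p_i\,\tilde\Lambda(x_if_i).
\end{equation}

We have no bound on $\nabla W_k$, but we do have one on $S_{m,k}$. The functions $F_m=\partial_i^mb\cdot\nabla U_k$ satisfy
\[
F_1=-L\partial_iU_k,\qquad F_{m+1}=\partial_iF_m-\partial_i^mb\cdot\nabla\partial_iU_k .
\]
Since $i$ is of type (I), each $F_m$ is bounded in $C^\infty_\loc(\Omega)$. By Step 2, each $S_{m,k}$ is then bounded in $W^{2,r}_\loc(\Omega)$. Along a further subsequence $S_{m,k}\to S_m$ in $C^1_\loc(\Omega)$, and \eqref{e:S} and \eqref{e:S2} pass to the limit.

The gradient of a Sobolev function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{GT}. So $\nabla\psi=0$ and $\nabla^2\psi=0$ almost everywhere on $E$. The first part of \eqref{e:S} gives $S_1=0$ almost everywhere on $E$. The second part then gives, by induction, $S_m=0$ almost everywhere on $E$ for every $m$. By \eqref{e:S2}, the function $\tilde\Lambda(x_if_i)$ vanishes at $x^\xi(y)$ for almost every $y\in E$. Since $\xi_i>0$, Assumption \ref{A:1}(iii) and Fubini's theorem give $|E|=0$.
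\end{proof}

A \emph{block} from $\xi\in\R^n_{++}$ is a controlled process $X=x^\xi(Y)$, where
\[
dY=(b(Y)-h)\,dt+\Gamma\,dB,\qquad Y(0)=0,
\]
stopped at the exit time $\tau$ of $Y$ from $O$. Let $\nu$ be the law of $Y(\tau)$, and let $\mathfrak m(E)=\E\int_0^\tau\mathbf 1_E(Y)\,dt$. Put
\[
T=\E\tau,\qquad J=\E R(\tau),\qquad d=\E D(\tau),\qquad I=\int G\,d\mathfrak m .
\]
It\^o's formula for $p\cdot X$ gives
\begin{equation}\label{e:JI}
J=I+p\cdot\xi-\int p\cdot x^\xi\,d\nu .
\end{equation}
Let $\mathcal V_\delta$ be the set of Borel maps $O\to U_{(1+\delta)M}$, with the weak-$*$ topology of $L^\infty$. It is compact and metrizable.

\begin{prop}\label{p:block}
The following hold for blocks with capacity $(1+\delta)M$, uniformly in $\delta\in[0,1]$.
\begin{enumerate}[(i)]
\item For all $\xi$ we have $\E\tau^2\le C$ and $T\ge\Theta(\xi)^{-q}/C$.
\item Every block has the same $\nu$ and $\mathfrak m$ as the block of some feedback $v\in\mathcal V_\delta$.
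\item The map $(\xi,v)\mapsto(\nu,T,I)$ is continuous. For fixed $\xi$, the set $\mathcal K_\delta$ of attainable triples is compact and convex.
\item For $\xi$ in a bounded set, $\mathfrak m(E)\le C|E|^{1/n}$. On each compact subset of $O$, the density of $\mathfrak m$ is bounded below by a positive constant, uniformly over such blocks.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On $O$, the ratio $\Theta/\Theta(\xi)$ lies between two positive constants. If $\Theta(\xi)$ is large, then $\op_u\ln\Theta\le-1$ on $O$. Otherwise the drift is bounded and $e^{Cy_1}$ is a barrier. In both cases the conditional mean of the remaining time is always at most $C$, which gives $\E\tau^2\le2C^2$. It\^o's formula for $\|Y\|^2$ gives $1\le C\Theta(\xi)^qT$.

(ii) This is the classical Markovian projection. Let $v$ be the density of $E\mapsto\E\int_0^\tau h\mathbf 1_E(Y)\,dt$ with respect to $\mathfrak m$. For smooth $g$ and $\varphi$, solve
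\begin{equation}\label{e:dir}
(L-v\cdot\nabla)w=-\varphi\ \text{ in }O,\qquad w=g\ \text{ on }\partial O
\end{equation}
in $W^{2,r}(O)$ with $r>n$ \cite[Theorem 9.15]{GT}. The It\^o--Krylov formula \cite[\S2.10]{Kr} gives $w(0)=\int g\,d\nu+\int\varphi\,d\mathfrak m$, both for the given block and for the block of $v$. So their measures agree.

(iii) Let $(\xi^k,v_k)\to(\xi,v)$. The solutions $w_k$ of \eqref{e:dir} are bounded in $W^{2,r}(O)$, hence precompact in $C^1(\bar O)$. We can therefore pass to the limit in $v_k\cdot\nabla w_k$, and $w_k(0)\to w(0)$. This proves continuity and compactness. For convexity, choose between two controls by an initial coin toss and apply (ii).

(iv) The upper bound is Krylov's estimate \cite[\S2.2]{Kr}. For the lower bound we may assume, by (ii), that the control is a feedback. The Dirichlet heat kernel of $\frac12\Delta_\Gamma$ plus a bounded measurable drift is bounded below on compact subsets of $O\times O$ at times in $[1,2]$. The bound depends on the drift only through its supremum norm \cite{Ar}.
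\end{proof}

For a block with capacity $M$, let $J^\delta$ be the largest mean yield of a block from $\xi$ that has capacity $(1+\delta)M$ and \emph{the same} $\nu$ and $T$. Clearly $J^\delta\ge J$. By Proposition \ref{p:block} and measurable selection \cite[Proposition 7.33]{BS}, it is attained by a feedback $v^\delta[\xi,\nu,T]\in\mathcal V_\delta$ that is a Borel function of $(\xi,\nu,T)$. Taking upper limits of local averages gives a version that is jointly Borel in these parameters and $y$.

\begin{prop}\label{p:gain}
Given $\bar\Theta,\eta,K>0$, there is $\delta_0\in(0,1]$ such that every block with capacity $M$ and $\Theta(\xi)\le\bar\Theta$ satisfies
\[
J^\delta\ge J+K\delta\,(d-\eta T),\qquad 0\le\delta\le\delta_0 .
\]
\end{prop}

\begin{proof}
For these blocks $T$ is bounded below and $d$ is bounded above. After changing $\eta$ and $K$, it is enough to show that $d\ge\eta$ implies $J^\delta\ge J+K\delta$ for small $\delta>0$. Suppose that $J^\delta<J+K\delta$, and put $M'=(1+\delta)M$.

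By \eqref{e:JI}, the closed ray $\{(\nu,T,I'):I'\ge I+K\delta\}$ does not meet the compact convex set $\mathcal K_\delta$. We separate the two strictly, giving measures the weak-$*$ topology. This yields $g\in C(\partial O)$, $\gamma\in\R$ and $\theta\ge0$ with
\begin{equation}\label{e:sep}
\max_{(\nu',T',I')\in\mathcal K_\delta}\Big(\int g\,d\nu'-\gamma T'+\theta I'\Big)<\int g\,d\nu-\gamma T+\theta(I+K\delta).
\end{equation}
Since $(\nu,T,I)\in\mathcal K_\delta$, we have $\theta>0$, and we normalize $\theta=1$. Since the inequality is strict, we may take $g$ smooth.

Let $W$ solve
\[
LW+\sum_jM'_j(\partial_jW)^-+G=\gamma\ \text{ in }O,\qquad W=g\ \text{ on }\partial O .
\]
A solution lying in every $W^{2,r}(O)$ exists by the Leray--Schauder theorem. The required a priori bound holds because the nonlinear term equals $-v\cdot\nabla W$ for some $v\in\mathcal V_\delta$.

Put $\psi_j=\partial_jW$. For any block with a control $h'$ of capacity $M'$, the It\^o--Krylov formula gives
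\[
W(0)-\Big(\int g\,d\nu'-\gamma T'+I'\Big)=\E\int_0^\tau\sum_j\big(M'_j\psi_j^-+h'_j\psi_j\big)dt .
\]
The right side is nonnegative, and it vanishes for $h'_j=M'_j\mathbf 1_{\{\psi_j<0\}}$. So the maximum in \eqref{e:sep} is $W(0)$. Applying the same identity to the given block, we obtain
\begin{equation}\label{e:gap}
\E\int_0^\tau\sum_j\Big(\delta M_j\psi_j^-+(M_j-h_j)\psi_j^-+h_j\psi_j^+\Big)dt<K\delta .
\end{equation}

All terms in \eqref{e:gap} are nonnegative. The first gives $\int\sum_jM_j\psi_j^-\,d\mathfrak m\le K$. By Proposition \ref{p:block}(iv), $\sum_jM_j\psi_j^-$ is thus bounded in $L^1_\loc(O)$, independently of $\delta$ and of the block. The other two terms together dominate $\min(h_j,M_j-h_j)|\psi_j|$. Splitting according to whether $|\psi_i|\le\sqrt\delta$, we get
\begin{equation}\label{e:def}
\E\int_0^\tau X_i\min(h_i,M_i-h_i)\,dt\le C\xi_i\Big(\big|\{|\psi_i|\le\sqrt\delta\}\big|^{1/n}+K\sqrt\delta\Big).
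\end{equation}

If the claim were false, there would be such blocks with $d\ge\eta$, $\delta_k\to0$ and $\xi^k\to\xi\in\R^n_+$. Let $i\in H$. If $\xi_i=0$, the right side of \eqref{e:def} tends to $0$ because of its first factor. If $\xi_i>0$, it tends to $0$ by Proposition \ref{p:switch}. Hence $d\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:improve}]
Let $\bar\Theta$ be a large constant, chosen in Step 3 independently of $h$. Take $\delta_0$ from Proposition \ref{p:gain}.

\emph{Step 1: the new strategy.} Put $\tau_0=0$ and
\[
\tau_{k+1}=\inf\{t>\tau_k:\|\ln X(t)-\ln X(\tau_k)\|=1\},\qquad \xi^k=X(\tau_k).
\]
These times are finite and tend to infinity. Define the records
\[
\zeta_k=\big(\xi^k,\tau_k,R(\tau_k),D(\tau_k)\big).
\]
Conditionally on $\zeta_0,\dots,\zeta_k$, the process on $[\tau_k,\tau_{k+1}]$ is a block from $\xi^k$. Its characteristics $\nu_k,T_k,J_k,d_k,J_k^\delta$ are Borel functions of these records.

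The new controller keeps a simulated sequence of records, starting with $\zeta_0$. Suppose that at time $\tau_k'$ the simulated records are $\zeta_0,\dots,\zeta_k$ and the actual state is $X'(\tau'_k)=\xi^k$. The controller uses $v^\delta[\xi^k,\nu_k,T_k]$ until the end $\tau'_{k+1}$ of the block, and sets $\xi^{k+1}=X'(\tau'_{k+1})$. The other three entries of $\zeta_{k+1}$ are drawn, with a fresh uniform random variable, from their conditional law in the original system given $\zeta_0,\dots,\zeta_k,\xi^{k+1}$.

The exit law of the new block is $\nu_k$. So the simulated records have the same law as the original ones. We couple the two systems so that their records coincide. Then $X'(\tau'_k)=X(\tau_k)$ for all $k$, and therefore $X_i'(t)\to0$ if and only if $X_i(t)\to0$.

The auxiliary randomness can be taken from the driving noise. The first block needs none. By Girsanov's theorem, the joint law of its exit time and exit point is equivalent to that for Brownian motion in a ball. Hence the exit time has no atoms given the exit point. Its conditional distribution function, evaluated at $\tau_1'$, is a uniform variable independent of the exit point and of later increments. Its binary digits supply all the variables needed. Feedbacks give strong solutions \cite{Ve}, so $h'$ is adapted to its Brownian motion.

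\emph{Step 2: laws of large numbers.} Block durations have bounded conditional second moments, so $\tau_m=\mathrm O(m)$. Proposition \ref{p:mom} then gives $\Theta(\xi^k)=\mathrm O(k^\eps)$ for every $\eps>0$. By Proposition \ref{p:block}(i), the sum $A_m=\sum_{k<m}T_k$ exceeds $m^{9/10}$ for large $m$.

In either system, the increments of time, of $R$ and of $D$ over block $k$ have conditional second moments at most $C\Theta(\xi^k)^2$. Since $\sum_k k^{-3/2}\Theta(\xi^k)^2<\infty$, the martingale law of large numbers applies. The sum of the first $m$ increments differs from the sum of their conditional means by $o(m^{3/4})$, which is $o(A_m)$. Thus $\tau_m\sim\tau_{m+1}\sim\tau'_m\sim A_m$ and, up to errors $o(\tau_m)$,
\[
R(\tau_m)=\sum_{k<m}J_k,\qquad D(\tau_m)=\sum_{k<m}d_k,\qquad R'(\tau'_m)=\sum_{k<m}J^\delta_k .
\]

\emph{Step 3: summation.} The same argument, restricted to blocks with $\Theta(\xi^k)>\bar\Theta$, gives
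\[
\sum_{k<m}d_k\mathbf 1_{\{\Theta(\xi^k)>\bar\Theta\}}\le\frac C{\bar\Theta}\int_0^{\tau_m}\Theta^2(X)\,dt+o(\tau_m).
\]
By Proposition \ref{p:mom}, we can choose $\bar\Theta$ so that this is eventually at most $\eta\tau_m$. On these blocks we use $J_k^\delta\ge J_k$, and on the others we use Proposition \ref{p:gain}. We obtain
\[
R'(\tau'_m)\ge R(\tau_m)+K\delta\big(D(\tau_m)-2\eta\tau_m\big)-o(\tau_m).
\]
By \eqref{e:slow}, this is \eqref{e:improve} with $2\eta$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The functions $s\mapsto\rho^*(sM^0)$ and $s\mapsto\bar\rho(sM^0)$ are finite and nondecreasing, hence differentiable almost everywhere. This proves the first claim.

Let $M$ be regular. There is $C_0$ such that $\rho^*((1+\delta)M)\le\rho^*(M)+C_0\delta$ for arbitrarily small $\delta>0$. Apply Theorem \ref{t:improve} with $\eta/2$ and $K=2(C_0+1)/\eta$. Choose such a $\delta\le\delta_0$, and put $\eps=\delta$. Almost surely on the event $\liminf R(t)/t\ge\rho^*(M)-\eps$,
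\[
\rho^*(M)+C_0\delta\ge\liminf_{t\to\infty}\frac{R'(t)}t\ge\rho^*(M)-\delta+K\delta\Big(\liminf_{t\to\infty}\frac{D(t)}t-\frac\eta2\Big).
\]
Hence $\liminf D(t)/t\le\eta$. By the $L^2$ bounds, \eqref{e:improve} also holds in expectation, and the same argument applies to $\bar\rho$.

For $\rho^+$ in Remark \ref{r:variants}, take upper limits in \eqref{e:improve} instead. For protected species, note that $h'$ satisfies the constraint whenever $h$ does.
\end{proof}

\section{Existence and coexistence: proofs}\label{a:exist}

\begin{proof}[Proof of Theorem \ref{t:mean}]
Let $\rho$ be the supremum of $\bar\rho(M)$ over initial states. It is finite by Proposition \ref{p:mom}.

\emph{Step 1: restarting.} For $k\ge1$ choose a state $x^k$, and a strategy $h^k$ from it, with mean asymptotic yield greater than $\rho-1/(2k)$. Run a second system from a state near $x^k$. Give it the same control process, and drive it by the reflection coupling \cite{LR} in logarithmic coordinates until the two systems meet.

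Until then, their distance is twice a Brownian motion plus a locally bounded drift. So the probability $\beta$ that they have not met by time $1$ tends to $0$ as the starting point tends to $x^k$. Afterwards they stay together. By the $L^2$ bound on $R(t)/t$, the second system loses at most $C\sqrt\beta$ in mean asymptotic yield. Fix a ball about $x^k$ on which this loss is at most $1/(2k)$.

A \emph{restart of level $k$} consists of suspending the harvest until this ball is reached, and then following the strategy just described. The unharvested system is recurrent, so the wait is almost surely finite. A restart of level $k$, from any state and at any fixed time, therefore gives mean asymptotic yield at least $\rho-1/k$.

\emph{Step 2: restarting a few scenarios at a time.} Let $\Upsilon$ be an independent uniform variable on $[0,1)$, known at time $0$. List the intervals $[(j-1)/k,j/k)$, $1\le j\le k$, for $k=2,3,\dots$ in order, as $I_1,I_2,\dots$. Let $k_l$ be the value of $k$ for $I_l$.

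Let $g^0$ be a restart of level $1$ at time $0$. Given times $t_1<t_2<\cdots$, let $g^l$ agree with $g^{l-1}$, except that on $\{\Upsilon\in I_l\}$ it makes a restart of level $k_l$ at time $t_l$. Under $g^l$, the last restart always has level at least $k_l-1$. So we can choose $t_{l+1}>t_l+1$, inductively, such that $g^l$ has
\[
\frac{\E R(t)}t\ge\rho-\frac2{k_l-1}\qquad\text{for all }t\ge t_{l+1}.
\]
Let $g$ be the limit of the $g^l$. Up to time $t_{l+2}$ it differs from $g^l$ only on an event of probability at most $1/k_l$. For $t\in[t_{l+1},t_{l+2}]$ it therefore has
\[
\frac{\E R(t)}t\ge\rho-\frac2{k_l-1}-\frac C{\sqrt{k_l}} .
\]
So $g$ attains $\rho$, whatever the initial state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dom}]
Write $Y=\ln X$ and $|y|_w=\sum_iw_i|y_i|$. Consider two systems driven by the same $B$, with controls $h$ and $h'$. We have $f(X)-f(X')=\bar A\,(X-X')$, where $\bar A$ is an average of Jacobians and so satisfies \eqref{e:dom}. Since $Y_i-Y_i'$ and $X_i-X_i'$ have the same sign,
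\begin{equation}\label{e:contr}
\frac d{dt}|Y-Y'|_w\le-\gamma\sum_i|X_i-X_i'|+|h-h'|_w\qquad\text{for almost every }t .
\end{equation}

With $h=h'$, this shows that changing the initial state changes $R(t)$ by a bounded amount. Next take $h'\in\UU((1+\delta)M)$, $h=h'/(1+\delta)$ and equal initial states. Then \eqref{e:contr} gives $R'(t)\le(1+\delta)(R(t)+C\delta t)$. Hence every $M$ is regular. It remains to construct an optimal strategy.

\emph{Step 1: nearly optimal strategies.} Let $k\ge1$. By Remark \ref{r:variants}, there are a $B$-adapted strategy and a constant $C$ such that, with positive probability,
\[
R(t)>(\rho^*-1/k)t-C\qquad\text{for all }t .
\]
Simulate this system and apply its controls to the actual one. Whenever the inequality fails in the simulation, start a new simulation using the subsequent increments of $B$. Almost surely there are finitely many failures. By \eqref{e:contr}, the resulting strategy $h^k$ has $\liminf R^k(t)/t\ge\rho^*-1/k$ almost surely.

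\emph{Step 2: switching between them.} Simulate all the $h^k$ with the same $B$, and put $z^k(t)=(Y^k(t),R^k(t))/t$. By Proposition \ref{p:mom}, $\limsup_t|z^k(t)|$ is bounded by a constant independent of $k$. Choose measurably a cluster point $(z^k_\infty)_k$ of $(z^k(t))_k$, in the product topology, as $t\to\infty$ through the integers. Then choose measurably indices $k_l\ge l$ with $|z_\infty^{k_l}-z_\infty^{k_{l+1}}|<2^{-l}$. It follows that
\[
\liminf_{t\to\infty}|z^{k_l}(t)-z^{k_{l+1}}(t)|<2^{-l}.
\]

The indices $k_l$ depend on the whole path of $B$, but by L\'evy's zero-one law they can be predicted in finite time. So we can choose deterministic times $s_l\uparrow\infty$, and indices $\hat k_{l+1}$ known at time $s_l$, such that each of the following fails with probability at most $2^{-l}$:
\begin{itemize}
\item $\hat k_{l+1}=k_{l+1}$;
\item $R^{k_{l+1}}(t)\ge(\rho^*-1/l)t$ for all $t\ge s_l$;
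\item $|z^{k_l}(t)-z^{k_{l+1}}(t)|\le2^{-l}$ for some $t\in[s_l,s_{l+1}]$.
\end{itemize}
Almost surely, all three hold for large $l$.

Start with the control of index $\hat k_1=1$. Switch from index $\hat k_l$ to $\hat k_{l+1}$ at the first time $t_l\in[s_l,s_{l+1}]$ at which $|z^{\hat k_l}-z^{\hat k_{l+1}}|\le2^{-l}$, or at $t_l=s_{l+1}$ if there is none. Let $(\hat X,\hat Y,\hat R)$ denote the simulation currently followed.

For large $l$, the pair $(\hat Y,\hat R)$ jumps by at most $2^{-l}t_l$ at the $l$-th switch. The total size of its jumps up to time $t$ is therefore $o(t)$. Applying \eqref{e:contr} between switches gives $\int_0^t|X-\hat X|\,ds=o(t)$. Hence $R(t)=\hat R(t)+o(t)$, and $\liminf R(t)/t\ge\rho^*$ almost surely.
\end{proof}

The following facts are of a standard kind; compare \cite{ABG,HN}.

\begin{prop}\label{p:regimes}
\begin{enumerate}[(i)]
\item Every $\mu\in\GG$ has $\int\Theta^\kappa d\mu\le C_\kappa$. Thus $\GG$ is compact, and $\mathcal Y$ and the $\lambda_i$ are continuous on it.
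\item For $\mu\in\GG$ and $S\subset\{1,\dots,n\}$, the restriction of $\mu$ to the face $\{x_i>0\iff i\in S\}$ is either zero or a multiple of a regime with $\lambda_i=0$ for $i\in S$.
\item Under any strategy, almost surely, the empirical measures $\Pi_t=\frac1t\int_0^t\delta_{(X(s),h(s))}\,ds$, $t\geq1$, are tight and have bounded moments of all orders. Their limit points as $t\to\infty$ lie in
\[
\GG^-=\{\mu\in\GG:\lambda_i(\mu)\le0\text{ for all }i\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Test $\mu$ with concave truncations of $\Theta^\kappa$ and use \eqref{e:lyap}. The defining identity then extends to smooth functions whose derivatives grow polynomially.

(ii) Multiply a test function by $\chi(\eps\ln x_i)$, where $\chi$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. The extra terms are of order $\eps$. So the restriction of $\mu$ to $\{x_i>0\}$ satisfies the defining identity, and by subtraction so does its restriction to $\{x_i=0\}$. Repeat this for each $i$. For $i\in S$, test with $\eps^{-1}\vartheta(\eps\ln x_i)$, where $\vartheta\in C_c^\infty(\R)$ and $\vartheta'(0)=1$, and let $\eps\to0$.

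(iii) The moment bounds come from Proposition \ref{p:mom}. Limit points lie in $\GG$ by It\^o's formula and the martingale law of large numbers, applied to a countable dense family of test functions. Finally, $\lambda_i(\Pi_t)=t^{-1}\ln X_i(t)+o(1)$, whose upper limit is at most $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coex}]
(a) Let $\mu\in\GG^\circ$ attain $\rho^\circ$. Let $\pi$ be its $x$-marginal and $v(x)$ the conditional mean of $u$. Then $\int\op_v\varphi\,d\pi=0$ for all test functions. By the controlled form of Echeverr\'ia's theorem \cite{KS}, $\pi$ is invariant under the feedback $v$. The diffusion is nondegenerate, so it is positive recurrent, and $\pi$ is equivalent to Lebesgue measure on $\R^n_{++}$.

We first solve the Poisson equation for $F_v=\sum_ip_ix_iv_i-\rho^\circ$, in logarithmic coordinates. Fix concentric balls $O_1\Subset O_2$. A \emph{cycle} is a trip from $\partial O_1$ to $\partial O_2$ and back. By Khasminskii's construction (\cite[Chapter 4]{Kh}, \cite[\S2.6]{ABG}), the kernel $P$ of the chain of endpoints satisfies Doeblin's condition. Moreover, $\pi$ is the normalized mean occupation measure of a cycle started from the stationary law of $P$.

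The mean integral $\Phi$ of $F_v$ over a cycle is bounded on $\partial O_1$, by Harnack's inequality, and it has stationary mean zero. So $\Psi=\sum_{k\ge0}P^k\Phi$ converges uniformly. With $\varsigma$ the hitting time of $\partial O_1$, put
\begin{equation}\label{e:V}
V(y)=\E_y\Big[\int_0^\varsigma F_v(Y)\,dt+\Psi(Y(\varsigma))\Big].
\end{equation}
Then $\op_vV+F_v=0$ away from $\partial O_1$. The identity $\Psi=\Phi+P\Psi$ and the strong Markov property show that, in $O_2$, $V$ is the solution of the Dirichlet problem with its own boundary values. Hence $V\in W^{2,r}_\loc$ for all $r<\infty$, and the equation holds in the whole space.

Take any ball $O_3\supset O_1$. Let $v'=v$ outside $O_3$, and $v_i'=M_i\mathbf 1_{\{V_{x_i}<p_i\}}$ inside. Then $v'$ is positive recurrent, with stationary law $\pi'$ and regime $\mu'\in\GG^\circ$. Consider cycles between $\partial O_3$ and a larger sphere. Use the It\^o--Krylov formula on the outward trip and \eqref{e:V} on the return. Averaging over the stationary law of the endpoints gives
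\[
0\ge\mathcal Y(\mu')-\rho^\circ=\int\sum_i(v_i'-v_i)\,x_i\,(p_i-V_{x_i})\,d\pi' .
\]
Each term of the integrand is nonnegative, so each vanishes almost everywhere. Since $O_3$ was arbitrary, $V$ solves \eqref{e:HJB}, and $v_i=v_i^*$ almost everywhere on $\{V_{x_i}\ne p_i\}$. Schauder theory gives $V\in C^2$.

In logarithmic coordinates about any $\xi\in\R^n_{++}$, the function $W=V-p\cdot x$ solves \eqref{e:local} with $\delta_k=0$. Proposition \ref{p:switch}, applied to a constant sequence with $\eps_k=0$, shows that $\{V_{x_i}=p_i\}$ is null for $i\in H$. So $v=v^*$ almost everywhere. Its values are vertices of $U_M$, and therefore $\mu=\pi(dx)\,\delta_{v^*(x)}(du)$.

If two regimes attain $\rho^\circ$, so does their average, whose conditional mean effort must again be a vertex almost everywhere. Both marginals are equivalent to Lebesgue measure. So the two feedbacks agree almost everywhere, and the two regimes are equal.

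(b) By Proposition \ref{p:regimes}, $\GG^-$ is compact and contains $\GG^\circ$. Every $\mu\in\GG^-$ can be written as $\theta\mu^\circ+(1-\theta)\mu^\partial$, with $\mu^\circ\in\GG^\circ$ and $\mu^\partial\in\GG^\partial$. Since $\lambda_i(\mu^\circ)=0$, we have $\lambda_i(\mu^\partial)\le0$ for all $i$ if $\theta<1$. In that case
\[
\mathcal Y(\mu)\le\theta\rho^\circ+(1-\theta)\rho^\partial<\rho^\circ .
\]
So the maximum of $\mathcal Y$ on $\GG^-$ is $\rho^\circ$, and every maximizer lies in $\GG^\circ$. By (a), the only maximizer is $\mu^*$.

Now $R(t)/t=\mathcal Y(\Pi_t)$. By Proposition \ref{p:regimes}(iii), every strategy has $\limsup R(t)/t\le\rho^\circ$ almost surely. Under $v^*$, the ergodic theorem gives $R(t)/t\to\rho^\circ$ from every initial state. Both statements also hold in mean, by the $L^2$ bounds. Finally, if $\liminf R(t)/t=\rho^\circ$, then every limit point of $\Pi_t$ maximizes $\mathcal Y$ on $\GG^-$. Hence $\Pi_t\to\mu^*$.
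\end{proof}

\end{document}
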